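# The exact Rydberg resonance spectrum of hydrogen in a constant magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the resonance spectrum of the diamagnetic Kepler problem (DKP), hydrogen in a magnetic field $\gamma$ with $L_z=0$, from Schrödinger's equation with controlled errors. If the Landau threshold $E_N=\gamma(N+\frac12)$ exceeds a constant times $\ln^{10}(N+2)$, the problem reduces exactly to one ordinary differential equation with a complex boundary condition. For any field this covers all but finitely many thresholds. The resonances in each such gap form a single complete Rydberg series. As $N\to\infty$ at fixed field, we obtain every position up to a vanishing fraction of the level spacing and every width up to a vanishing relative error. For fields outside a discrete set, every excited threshold carries a Rydberg series with a non-real quantum defect that is analytic in $\gamma$. The threshold law conjectured by Tanner, Hansen and Main is exact for at most countably many scaled energies.

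---

Hydrogen in a constant magnetic field is a standard test for theories that relate quantum spectra to chaotic motion [1]. The classical DKP depends only on the scaled energy $\epsilon=E\gamma^{-2/3}$, and it is found to be a completely chaotic scattering system for $\epsilon$ above about $0.33$ [2]. The quantum spectrum there consists of resonances, which accumulate at the Landau thresholds.

Tanner, Hansen and Main [3] calculated these resonances from periodic orbits. They regularized the semiclassical zeta function by the method of [4] and located its zeros numerically for $\epsilon=0.5$ and $s=\gamma^{-1/3}\le5$. They also extracted a quasi Einstein–Brillouin–Keller (QEBK) rule with two quantum numbers $(N,M)$. Near the thresholds they conjectured that the positions are fixed by a phase $1/8$ and one classical constant, independent of $N$. The calculation has no error bound and misses some resonances. Later semiclassical methods [5, 6] do not provide error bounds either.

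On the quantum side, the expansion in Landau channels goes back to [7]. It has been combined with the golden rule and with quantum defect theory [8] in numerical work [9, 10, 11]. The rigorous results known to us concern bound states [12], ground state resonances as $\gamma\to\infty$ [13], small coupling constants [14], or short-range potentials [15]. They do not determine the Rydberg resonances of the Coulomb problem at a fixed field.

We treat that problem here. Our tool is a decoupling transformation of the type used in singular perturbation theory [16], carried out for infinitely many channels in a complex sector. It converges because the relevant coupling constant is $(2E_N)^{-1/2}$, up to logarithms, even when the field is weak.

Section 1 introduces the channel equations, and section 2 separates one channel exactly. Section 3 contains the three main results and the comparison with the QEBK rule. The estimates for special functions and turning points are derived in the appendices.

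# 1 The Landau channels

## 1.1 Channel equations

We give $E$ and $\gamma$ in atomic units and measure lengths in units of $\gamma^{-1/2}$. The Hamiltonian divided by $\gamma$ is

$$H=-\tfrac12\partial_z^2+h-\frac{Z}{\sqrt{\rho^2+z^2}},\qquad h=-\tfrac12\big(\partial_\rho^2+\rho^{-1}\partial_\rho\big)+\frac{\rho^2}{8},\qquad Z=\gamma^{-1/2}. \tag{1}$$

The operator $h$ has eigenvalues $n+\frac12$ and eigenfunctions $\phi_n=e^{-\rho^2/4}L_n(\rho^2/2)$, normalized with respect to $\rho\,d\rho$. Matrix elements in this basis are written $\langle F\rangle_{nn'}$.

Resonances are the eigenvalues of the operator obtained by the rotation $z=te^{i\pi/4}$. We use its standard properties [12, 14]. Its domain is that of $-\partial_t^2+h$, its essential spectrum consists of the half lines $n+\frac12-i[0,\infty)$, and it has no eigenvalue in the upper half plane.

We fix a threshold $N$ and write

$$E=\gamma\big(N+\tfrac12+\mathcal E\big)=E_N-\frac1{2\nu^2},\qquad v_n=\sqrt{2n+1},\quad v=v_N,\quad \eta=\frac Zv=\frac1{\sqrt{2E_N}},\quad\Lambda=\ln(N+2). \tag{2}$$

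The width of a resonance is $\Gamma=-2\,\mathrm{Im}\,E$. Expanding $\psi=\sum\psi_n(z)\phi_n$ gives

$$\psi_n''=\kappa_n^2\psi_n-2Z(V\psi)_n,\qquad \kappa_n^2=2(n-N-\mathcal E),\qquad V_{nn'}(z)=\big\langle(\rho^2+z^2)^{-1/2}\big\rangle_{nn'} . \tag{3}$$

We choose the roots with $\mathrm{Re}(\kappa_ne^{i\pi/4})>0$. Thus $\kappa_n=-iq$, with $q$ close to the positive axis, in the open channels $n<N$. We work on $t\ge0$, with $\psi_n'(0)=0$ for even parity ($+$) and $\psi_n(0)=0$ for odd parity ($-$).

## 1.2 Asymptotics of the coupling

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless parameters are said to be fixed. Put $k_n=\max(1,|n-N|)^{1/2}$. Appendix A shows that in the sector $\Sigma=\{|\arg z|\le\pi/4\}$

$$|V_{nn'}(z)|\lesssim f_n(|z|)f_{n'}(|z|),\qquad f_n(t)=\Big(t+\frac{v_n}{\ln(n+2)}\Big)^{-1/2}, \tag{4}$$

$$\sigma(t):=\sum_n\frac{f_n(t)^2}{k_n^2}\lesssim\frac{\ln^2(N+2+t)}{v+t}. \tag{5}$$

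On the real axis $V_{NN}(t)\gtrsim(v+t)^{-1}$, and $V_{NN}$ is close to the classical average $\bar V$:

$$|V_{NN}-\bar V|\lesssim\frac1{t^2(v+t)},\qquad \bar V(t)=\frac1{2v}U\Big(\frac t{2v}\Big),\qquad U(x)=\frac2\pi\int_0^{\pi/2}\!\!\frac{d\varphi}{\sqrt{x^2+\sin^2\varphi}}. \tag{6}$$

Note that $U=\frac2\pi\ln\frac4x+o(1)$ for $x\to0$ and $U=x^{-1}+O(x^{-3})$ for $x\to\infty$.

An eigenfunction lies in the operator domain, so $\sum(n+1)^{3/2}\sup|\psi_n|^2<\infty$. Hence $\sum f_n(0)\sup|\psi_n|$ is finite, and the Green function of each channel in (3) gives

$$|\psi_n'|+k_n|\psi_n|\le\mathrm{const}\cdot f_n(0)/k_n. \tag{7}$$

Conversely, suppose a solution satisfies the parity conditions and obeys (7) with an additional exponentially decreasing factor. Its energy form is finite by (5), so it is an eigenfunction.

# 2 Separation of one Landau channel

Let $z_0=t_0e^{i\pi/4}$ with $t_0\ge0$, and put $\delta=|Z|\sigma(t_0)$. In this section $\delta$ and $|\mathcal E|$ are smaller than suitable absolute constants, so that $|\kappa_n|\asymp k_n$ for $n\ne N$. We allow complex $Z$. At high energies we can take $t_0=0$. At arbitrary $N$ and $Z$, the condition on $\delta$ is met by taking $t_0$ large.

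## 2.1 The slow solutions

For $n\ne N$, the variables $x_n^\pm=\psi_n'\pm\kappa_n\psi_n$ satisfy $(\partial_z\mp\kappa_n)x_n^\pm=-2Z(V\psi)_n$. In the sector $z_0+\Sigma$ we look for solutions of the form

$$\psi_N=u,\qquad x_n^\pm=A_n^\pm u+B_n^\pm u'. \tag{8}$$

Then $\psi_n=a_nu+b_nu'$ and $\psi_n'=\tilde a_nu+\tilde b_nu'$. Here $a_n=(A_n^+-A_n^-)/2\kappa_n$ and $\tilde a_n=(A_n^++A_n^-)/2$, and $b_n,\tilde b_n$ are formed from $B$ in the same way. We set $a_N=b_N=0$.

Channel $N$ yields the *slow equation*

$$u''=\alpha u+\beta u',\qquad\alpha=-2\mathcal E-2ZV_{NN}+\alpha_1,\qquad\alpha_1=-2Z(Va)_N,\quad\beta=-2Z(Vb)_N. \tag{9}$$

The other channel equations hold for every solution of (9) if

$$\begin{aligned}(\partial_z\mp\kappa_n)A_n^\pm&=-2ZV_{nN}-2Z(Va)_n-\alpha B_n^\pm,\\ (\partial_z\mp\kappa_n)B_n^\pm&=-A_n^\pm-2Z(Vb)_n-\beta B_n^\pm.\end{aligned} \tag{10}$$

We invert the left sides by

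$$I_n^\pm g(z)=\int_{z_*}^ze^{\pm\kappa_n(z-z')}g(z')\,dz'$$

along straight lines. In a closed channel, $z_*=+\infty$ for the upper sign and $z_*=z_0$ for the lower sign. In an open channel, $z_*=\infty\,e^{\pm i\pi/4}$.

All paths stay in the sector, and each kernel is bounded by $e^{-ck_n|z-z'|}$. Also $f_n(|z'|)\le f_n(|z|)(1+|z-z'|)^{1/2}$. Therefore $|g|\le f_nf_N$ implies $|I_n^\pm g|\lesssim f_nf_N/k_n$.

Consider functions holomorphic in the sector and continuous up to its boundary. Take as norm the smallest $R$ with $|A_n^\pm|,|B_n^\pm|\le R|Z|f_nf_N/k_n$. We iterate (10), inserting the new $A$ in the second line. The inhomogeneous term has norm $O(1)$. On a ball of fixed radius, (4) and (5) give

$$|Z(Va)_n|+|Z(Vb)_n|\lesssim\delta|Z|f_nf_N,\qquad|\alpha|+|\beta|\lesssim\delta+|\mathcal E|,$$

together with the corresponding Lipschitz bounds. The iteration is thus a contraction with constant $O(\delta+|\mathcal E|)$.

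Its fixed point is holomorphic in $(\mathcal E,Z)$, *also at the threshold* $\mathcal E=0$. Up to an error $O(\delta+|\mathcal E|)$ in norm, it equals

$$A_n^\pm=-2ZI_n^\pm V_{nN},\qquad B_n^\pm=-I_n^\pm A_n^\pm.$$

In addition,

$$|\alpha_1|+|\beta|\lesssim|Z|^2f_N^2\,\sigma\lesssim|Z|^2\,\frac{\ln^3(N+2+|z|)}{(v+|z|)^2}. \tag{11}$$

Let $t_0=0$ and let $\mathcal E,Z$ be real. Complex conjugation then exchanges the two signs in the open channels and preserves them in the closed ones. By uniqueness, $a,b,\tilde a,\tilde b,\alpha,\beta$ are real on the real axis.

## 2.2 The fast solutions

Let $\psi$ be any solution on the ray $t\ge t_0$. Define

$$y_n^\pm=x_n^\pm-A_n^\pm\psi_N-B_n^\pm\psi_N',\qquad w_n=\frac{y_n^+-y_n^-}{2\kappa_n},\qquad w_N=0.$$

Equations (3) and (10) give

$$\begin{aligned}(\partial_z\mp\kappa_n)y_n^\pm&=-2Z(Vw)_n+2ZB_n^\pm(Vw)_N,\\ \psi_N''&=\alpha\psi_N+\beta\psi_N'-2Z(Vw)_N.\end{aligned} \tag{12}$$

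The first line is a closed system for $y$. For a bounded solution we integrate $y^+$ from infinity and $y^-$ from $z_0$. In the norm $\sup k_n|y_n^\pm|/f_n(t_0)$, the resulting integral operator is $O(\delta)$. The same is true with an extra weight $e^{c(t-t_0)}$. Bounded solutions are therefore determined by $y^-(z_0)$ and decay like $e^{-ct}$. They are characterized by

$$y^+(z_0)=\mathcal My^-(z_0),\qquad\|\mathcal M\|\lesssim\delta.$$

Since $\alpha$ and $\beta$ are small, the second line of (12) has exactly one solution $u_f$ that is $O(e^{-ct})$ together with its derivative. The difference $u=\psi_N-u_f$ solves (9).

At infinity $\alpha\to\kappa_N^2$ and $\beta\to0$. Off the essential spectrum, (9) thus has one exponentially decaying solution $u_{\mathcal E}$, and all independent solutions grow exponentially. By (7), a solution with the parity conditions is an eigenfunction if and only if $y$ is bounded and $u$ is a multiple of $u_{\mathcal E}$.

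## 2.3 The boundary condition at the nucleus

Let now $t_0=0$ and $Z>0$, so that $\delta\lesssim\eta\Lambda^2$. At $z=0$ the parity conditions for $n\ne N$ read

$$y_n^++y_n^-=-2\tilde a_n\psi_N\quad\text{(even)},\qquad w_n=-b_n\psi_N'\quad\text{(odd)}.$$

As $\mathcal M$ is small, they determine $y$ uniquely from $\psi_N(0)$ or $\psi_N'(0)$. We normalize this number to one; if it vanishes, so does $\psi$. Then

$$w_n=\frac{\tilde a_n(0)}{\kappa_n}e^{-\kappa_nz}\quad\text{(even)},\qquad w_n=-b_n(0)e^{-\kappa_nz}\quad\text{(odd)},$$

with errors $O(\delta Zf_n(0)f_N(0)k_n^{-2}e^{-ct})$.

The source $F=-2Z(Vw)_N$ is $O(\eta^2\Lambda^3e^{-ct})$. Up to errors $O((\delta+|\mathcal E|)\eta^2\Lambda^3)$, we have $u_f'(0)=-\int F\,dz$ and $u_f(0)=\int zF\,dz$. The parity condition in channel $N$ therefore becomes

$$u'(0)=-\lambda_+u(0)\quad\text{(even)},\qquad u(0)=\lambda_-u'(0)\quad\text{(odd)}. \tag{13}$$

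The functions $\lambda_\pm(\mathcal E)$ are holomorphic in a fixed disc and are $O(\eta^2\Lambda^3)$. With the same error as before,

$$\lambda_+\approx2Z\sum_{n\ne N}\frac{\tilde a_n(0)}{\kappa_n}\int V_{Nn}e^{-\kappa_nz}dz,\qquad\lambda_-\approx-2Z\sum_{n\ne N}b_n(0)\int zV_{Nn}e^{-\kappa_nz}dz. \tag{14}$$

*The resonances near the threshold are exactly the values of $\mathcal E$ for which $u_{\mathcal E}$ satisfies (13).* No approximation enters this statement.

For real $\mathcal E$, the closed channels contribute real terms to (14). In an open channel we use

$$\int_0^\infty\frac{\cos qz}{\sqrt{\rho^2+z^2}}\,dz=K_0(q\rho)$$

and its derivative in $q$, with the contours rotated as in section 2.1. The leading terms of the iteration are then

$$\tilde a_n(0)=2Z\langle K_0(q\rho)\rangle_{nN},\qquad b_n(0)=-\frac{2Z}q\langle\rho K_1(q\rho)\rangle_{nN}.$$

For real $\mathcal E=O(\eta\Lambda^2)$, and with $q_j=\sqrt{2j}$, we obtain

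$$\begin{gathered}\mathrm{Im}\,\lambda_\pm=\eta^2\big(G_N^\pm+O(\eta\Lambda^5)\big),\\ G_N^+=4v^2\sum_{j=1}^N\frac{\langle K_0(q_j\rho)\rangle_{N-j,N}^2}{q_j},\qquad G_N^-=4v^2\sum_{j=1}^N\frac{\langle\rho K_1(q_j\rho)\rangle_{N-j,N}^2}{q_j}.\end{gathered} \tag{15}$$

Appendix A shows that $G_N^\pm\asymp1$ for $N\ge1$, and that

$$G_N^+\to G^+=2^{-3/2}\zeta(3/2),\qquad G_N^-\to G^-=2^{-5/2}\zeta(5/2), \tag{16}$$

where $\zeta$ is Riemann's zeta function.

## 2.4 The Rydberg limit

Fix $N$, $t_0$ and a value of $Z$ close to the positive axis. Let $W$ be the wedge $|\mathrm{Im}\,\mathcal E|\le-\frac12\mathrm{Re}\,\mathcal E$. For $\mathcal E\in W\setminus\{0\}$ we have $\mathrm{Re}(\kappa_Nz)>0$ throughout $\Sigma$, so $u_{\mathcal E}$ decays in every direction of the sector.

At $\mathcal E=0$, equation (9) has solutions $h^\pm\sim z^{1/4}e^{\pm i\sqrt{8Zz}}$. We expand the Cauchy data of $u_{\mathcal E}$ at $z_0$ as $c^+h^++c^-h^-$. Appendix B shows that

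$$c^+/c^-=e^{-2\pi i(\nu-1/4)}+o(1)\qquad(\mathcal E\to0\text{ in }W). \tag{17}$$

The error is measured on the Riemann sphere and is locally uniform in $Z$.

Consider a quantization condition $c^+/c^-=S(\mathcal E)$, where $S$ is holomorphic at $0$ and $S(0)\ne0$. By (17) and Hurwitz's theorem, its solutions near the tip of $W$ are simple and form one series,

$$\nu=M+\mu+o(1),\qquad e^{-2\pi i(\mu-1/4)}=S(0),\qquad M\to\infty. \tag{18}$$

We call $\mu$ the complex quantum defect; its sign is opposite to that in [8].

# 3 Exact quantization

## 3.1 The complete spectrum at high energies

Let $D_N$ be the rhombus

$$-1<\mathrm{Re}\,\mathcal E<0,\qquad|\mathrm{Im}\,\mathcal E|\le\tfrac12\min(-\mathrm{Re}\,\mathcal E,\,1+\mathrm{Re}\,\mathcal E).$$

It contains the whole real interval between the thresholds $N-1$ and $N$. We write $\|u\|^2=\int_0^\infty|u|^2dz$.

**Result 1.** *There are absolute constants $C_0,C_1$ with the following property. If $N\ge1$ and $E_N\ge C_0\Lambda^{10}$, the resonances of either parity in $D_N$ are exactly the eigenvalues of (9), (13) in $W\cap\{|\mathcal E|<C_1\eta\Lambda^2\}$. Counted as zeros of the condition (13), they can be labelled $M=0,1,2,\dots$ by continuation from a real problem in which $M$ counts nodes. They obey (18) with $\mathrm{Im}\,\mu_N<0$. Each of them has the width*

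$$\Gamma=\gamma\eta^2G_N^+\,\frac{|u(0)|^2}{\|u\|^2}\big(1+O(\eta\Lambda^5)\big) \tag{19}$$

*for even parity. For odd parity, $G_N^-|u'(0)|^2$ replaces $G_N^+|u(0)|^2$.*

The hypothesis says that $\eta\Lambda^5$ is small. It includes strong fields at fixed $N$ and high energies at fixed $\gamma$. On a line of large constant $\epsilon$, it holds for all $N\le c\,\epsilon^{3/2}/\ln^5\epsilon$.

**The middle of the gap.** In $D_N$ we have $\mathrm{Re}(\kappa_ne^{i\pi/4})\gtrsim|\kappa_n|$ for all $n$. For an eigenfunction put $m=\sum f_n(0)\sup|\psi_n|$. The channel Green functions give

$$m\lesssim mZ\sum_n\frac{f_n(0)^2}{|\kappa_n|^2}.$$

At distance at least $C_1\eta\Lambda^2$ from both thresholds, the right side is $O(\eta\Lambda^2+1/C_1)\,m$. For large $C_1$ there is no resonance in this region. Near either threshold, section 2.3 applies.

**A deformation of the boundary condition.** Write $\lambda=\lambda_r+i\lambda_i$, with both parts holomorphic and real on the real axis. We study (9), (13) with $\lambda_\theta=\lambda_r+i\theta\lambda_i$ for $0\le\theta\le1$.

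Suppose a solution decays on a ray $z=te^{i\varphi}$. Multiplying by $\bar u$ and integrating along this ray gives

$$\int|u_t|^2-2Ze^{2i\varphi}\!\int V_{NN}|u|^2-2\mathcal Ee^{2i\varphi}\!\int|u|^2=O(\eta\Lambda^3)\,Q, \tag{20}$$

where $Q=\int(|u_t|^2+ZV_{NN}(t)|u|^2)\,dt$. The error has two sources:

- Equation (11) gives $|\alpha_1|+|\beta|\lesssim\eta\Lambda^3ZV_{NN}(t)$.
- The boundary term is controlled by $|u(0)|^2+|u'(0)|^2\lesssim\int_0^1(|u|^2+|u_t|^2)\lesssim Q/\eta$.

The argument of $e^{2i\varphi}(\rho^2+z^2)^{-1/2}$ lies between $\varphi$ and $2\varphi$. If the three terms on the left of (20) lie in a fixed sector of opening less than $\pi$, then $u=0$. This excludes three kinds of solutions, for every $\theta$.

1. With $\varphi=\pi/4$, there is none for $|\arg\mathcal E|\le\arctan\frac12$. Applied at the threshold $N-1$, this clears the left corner of $D_N$.
2. With $\varphi=\mp\pi/8$, there is none on the edges $\arg(-\mathcal E)=\pm\arctan\frac12$ of $W$. Here we use $\arctan\frac12>\pi/8$.
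3. With $\varphi=\pm\pi/8$ and $\mathcal E=0$, the function $h^\pm$ does not satisfy (13).

The real part of (20) at $\varphi=0$ also gives $-\mathrm{Re}\,\mathcal E\lesssim\eta\Lambda$. So there is no solution in $W$ on the arc $|\mathcal E|=C_1\eta\Lambda^2$.

By item 3, the solution of (13) at threshold is $C^+h^++C^-h^-$ with $C^\pm\neq0$. Hence (18) holds with $S(0)=C^+/C^-$, uniformly in $\theta$. No eigenvalue can enter or leave through the boundary or the tip of the wedge as $\theta$ varies. The eigenvalues at $\theta=1$ are therefore in one-to-one correspondence with those at $\theta=0$.

**The current.** For $\mathcal E\in W\setminus\{0\}$, let $\Psi$ be the solution (8) on the real axis built from $u=u_{\mathcal E}$. The current $J=\mathrm{Im}\sum\bar\Psi_n\Psi_n'$ satisfies

$$J'=-2\,\mathrm{Im}\,\mathcal E\sum|\Psi_n|^2 .$$

The channels $n\ne N$ enter through sums such as $\sum\bar a_n\tilde b_n$. These are $O(\delta^2)$ and are real for real $\mathcal E$. By Cauchy's estimate, their imaginary parts are $O(\delta^2|\mathrm{Im}\,\mathcal E|)$. Since (9) has bounded coefficients, $\|u'\|^2+|u(0)|^2+|u'(0)|^2\lesssim\|u\|^2$. Integration gives

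$$\mathrm{Im}\big(\bar u(0)u'(0)\big)=2\,\mathrm{Im}\,\mathcal E\,\|u\|^2\big(1+O(\delta^2)\big). \tag{21}$$

For an eigenvalue, the left side is $-\mathrm{Im}\,\lambda_\theta\,|u(0)|^2$ or $-\mathrm{Im}\,\lambda_\theta\,|u'(0)|^2$. Moreover

$$\mathrm{Im}\,\lambda_\theta(\mathcal E)=\theta\lambda_i(\mathrm{Re}\,\mathcal E)+O(\eta^2\Lambda^3|\mathrm{Im}\,\mathcal E|).$$

With (15), this proves (19), with an extra factor $\theta$ for the deformed problem.

At $\mathcal E=0$ and $\theta=1$, the solution of (13) carries a constant negative current. At infinity this current equals $\sqrt{2Z}(|C^+|^2-|C^-|^2)$. Hence $|S(0)|<1$, which means $\mathrm{Im}\,\mu_N<0$.

**The labels.** At $\theta=0$ all eigenvalues are real by (21). Dividing (21) by $\mathrm{Im}\,\mathcal E$ and letting it tend to zero shows that

$$\frac{d}{d\mathcal E}\frac{u'(0)}{u(0)}=\frac{2\|u\|^2}{u(0)^2}\big(1+O(\delta^2)\big).$$

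This dominates $\lambda_r'$, and the same holds for the inverse ratio in the odd case. The Prüfer angle of $u_{\mathcal E}$ thus crosses the boundary condition transversally and always in the same direction.

At $\mathcal E=-C_1\eta\Lambda^2$ we have $-u'/u\asymp(\eta\Lambda^2)^{1/2}\gg|\lambda|$ everywhere, so no crossing has occurred yet. The eigenvalues are therefore simple, and eigenfunction number $M$ has $M$ nodes. For odd parity, a node at or next to the origin is not counted. This completes the proof.

## 3.2 The EBK quantization of high Landau channels

We now fix $\gamma$ and let $N\to\infty$. The statements are uniform for $\gamma$ in compact subsets of $(0,\infty)$, and $\simeq$ means that the ratio tends to one. For real $\mathcal E<0$ let $p=(2\mathcal E+2Z\bar V)^{1/2}$, with turning point $z_t$, and put

$$\Phi=\int_0^{z_t}p\,dz,\qquad T=\frac{d\Phi}{d\mathcal E},\qquad p_0^2=\frac{2\eta}\pi\ln\big(\sqrt\eta\,\min(z_t,v)\big).$$

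Set $\chi_+=\frac14$ and $\chi_-=\frac34$.

**Result 2.** *If $N$ and $M$ tend to infinity in any way, then*

$$\Phi=\pi(M+\chi_\pm)+o(1),\qquad\Gamma_{N,M}\simeq\frac{2\gamma\eta^2G^\pm\,p_0^{\mp1}}{T}, \tag{22}$$

*where $\Phi$, $T$ and $p_0$ are taken at $\mathrm{Re}\,\mathcal E_{N,M}$.*

*If $M$ is fixed, let $g_M$ and $X_M$ be the eigenvalues and normalized eigenfunctions of $-\frac12\partial_\xi^2+\ln\xi$ on $\xi>0$, with Neumann or Dirichlet condition according to parity. With $d=\sqrt{\pi/\eta}$,*

$$\mathcal E_{N,M}=\frac{g_M-\ln(8v/d)+o(1)}{d^2},\qquad \Gamma^+_{N,M}\simeq\frac{\gamma\eta^2G^+X_M(0)^2}{d},\qquad\Gamma^-_{N,M}\simeq\frac{\gamma\eta^2G^-X_M'(0)^2}{d^3}. \tag{23}$$

*At the threshold, with $c_*=\int_0^\infty\big(x^{-1/2}-U(x)^{1/2}\big)dx$,*

$$\mathrm{Re}\,\mu_N=\chi_\pm+\frac{2c_*}\pi\Big(\frac{2N+1}\gamma\Big)^{1/4}+o(1), \tag{24}$$

$$\lim_{M\to\infty}M^3\Gamma^+_{N,M}\simeq\frac{\zeta(3/2)}{\sqrt{\pi\ln N}}\,(2E_N)^{-3/4},\qquad\lim_{M\to\infty}M^3\Gamma^-_{N,M}\simeq\frac{\zeta(5/2)\sqrt{\ln N}}{4\pi^{3/2}}\,(2E_N)^{-5/4}. \tag{25}$$

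Together, (22) and (23) cover every sequence of resonances from Result 1 with $N\to\infty$.

To prove (22), let $\varrho$ be small and suppose $|\mathrm{Im}\,\mathcal E|\,T\le\varrho$. Appendix C shows that, as $N,\Phi\to\infty$, the decaying solution can be normalized so that

$$p_0^{1/2}u(0)=\cos\big(\Phi-\tfrac\pi4\big),\qquad p_0^{-1/2}u'(0)=\sin\big(\Phi-\tfrac\pi4\big),\qquad\frac{2\|u\|^2}T=1, \tag{26}$$

each up to an error $O(\varrho)+o(1)$. Note that $\lambda_+/p_0$ and $\lambda_-p_0$ tend to zero.

Consider the box $|\Phi-\pi(M+\chi_\pm)|\le\pi/4$, $|\mathrm{Im}\,\mathcal E|\,T\le\varrho$. By (26), no eigenvalue lies on its left or right edge. By (19) and (26), any eigenvalue in the box has $|\mathrm{Im}\,\mathcal E|\,T\lesssim\eta^{3/2}$, so none lies on the other two edges. Both statements hold for all $\theta$.

At $\theta=0$, the phase crosses the boundary condition exactly once in the box, and the approximation of Appendix C shows that this eigenfunction has $M$ nodes. The box therefore contains exactly one resonance, with label $M$. We now apply (26) to this resonance with $\varrho=o(1)$. Together with (19) and (16), this gives (22).

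For fixed $M$, put $z=d\xi$ and $g=d^2\mathcal E+\ln(8v/d)$. By (4), (6) and (11), the coefficients of (9) converge in $L^1_{\rm loc}$ to those of

$$-\tfrac12u_{\xi\xi}+(\ln\xi)\,u=gu.$$

The condition (13) tends to the Neumann or Dirichlet condition. Beyond a large fixed $\xi$, the Liouville–Green bounds of Appendix C hold uniformly in $N$. The normalized decaying solutions therefore converge in $L^2$ and in their Cauchy data, locally uniformly in $g$. Hurwitz's theorem gives one eigenvalue near $g_M$ for every $\theta$, with $M$ nodes at $\theta=0$. Equation (19) then yields (23).

Finally, let $M\to\infty$ first. The pure Coulomb potential has $\Phi=\pi\nu$, and $\bar V-1/z=O(z^{-3})$ at fixed $N$. Hence $T\simeq\pi\gamma\nu^3$ and

$$\Phi-\pi\nu\to\int_0^\infty\Big(\sqrt{2Z\bar V}-\sqrt{2Z/z}\Big)dz=-2c_*\sqrt{Zv}.$$

In this limit $p_0^2\simeq(\eta/2\pi)\ln N$. Substitution in (22) gives (24) and (25).

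## 3.3 The Rydberg series at arbitrary field

At low energies, different Rydberg series overlap and Result 1 does not apply. Quantum defect theory [8] leads one to expect the form (18) nevertheless. We prove this and show that the widths do not vanish.

**Result 3.** *For each $N\ge1$ and each parity there is a real-analytic function $S_N(\gamma)$ on $(0,\infty)$ with the following property. For all $\gamma$ outside a discrete set, $0<|S_N|<1$, and the resonances near the tip of $W$ are exactly the series (18) with $S(0)=S_N$. Their widths are $\Gamma\simeq-\ln|S_N|/(\pi M^3)$.*

Take a compact interval of values of $Z$ that includes some for which Result 1 holds. Choose $t_0$ so that section 2 applies in a complex neighbourhood of this interval.

Let $\mathcal B$ be the space of continuous sequences on the segment $[0,z_0]$, with norm $\sum f_n(0)\sup|\psi_n|$. For $\psi\in\mathcal B$ and $\xi\in\mathbb C$, we solve

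$$\hat\psi_n''=\kappa_n^2\hat\psi_n-2Z(V\psi)_n .$$

We impose the parity conditions, the value $\xi$ for the free initial datum in channel $N$, and $y^+=\mathcal My^-$ at $z_0$.

Channel $N$ is an initial value problem. In the other channels, homogeneous solutions of definite parity have $|x_n^-(z_0)|\le|x_n^+(z_0)|$. Since $\mathcal M$ is small, there is a unique solution $\hat\psi$, and it obeys (7). By (5) and the Arzelà–Ascoli theorem, the map $(\psi,\xi)\mapsto\hat\psi$ is compact. It is also holomorphic in $(\mathcal E,Z)$.

The equation $\psi=\hat\psi$ is thus a Fredholm problem of index one. Locally it reduces to $j$ linear equations for $j+1$ unknowns, with holomorphic coefficients. The vector of cofactors is a solution. We write its slow Cauchy data $(u,u')(z_0)$ as $C^+h^++C^-h^-$.

An eigenfunction must satisfy one more equation, namely that its slow data are proportional to those of $u_{\mathcal E}$. The determinant of the enlarged square system is proportional to $C^+c^--C^-c^+$, and its zeros are exactly the resonances.

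For real $Z$, the functions $C^\pm$ cannot both vanish identically in $\mathcal E$, since the upper half plane contains no eigenvalue. Where they do not both vanish, the solution is unique up to a factor. The local ratios $C^+/C^-$ therefore agree.

We cancel the common power of $\mathcal E$ and set $\mathcal E=0$. This defines a meromorphic function $S_N$ of $Z$, possibly identically infinite. Outside a discrete set of $Z$, it is the limit of $C^+/C^-$ as $\mathcal E\to0$.

For small $Z$, Result 1 provides a series with bounded $\mathrm{Im}\,\nu$. By (17), $S_N$ must there equal the ratio found in section 3.1, so $0<|S_N|<1$ for small $Z$. This shows that $S_N$ is nontrivial and does not depend on $t_0$.

Equation (18) now holds outside a discrete set. The absence of eigenvalues in the upper half plane forces $|S_N|\le1$ there, so $S_N$ has no real poles. The real-analytic functions $|S_N|^2$ and $1-|S_N|^2$ are not identically zero and thus have isolated zeros. This proves Result 3.

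## 3.4 Comparison with the QEBK quantization

Ref. [3] quantizes the complex variable $s$ at fixed $\epsilon$, which corresponds to $Z=s^{3/2}$. Equation (17) is uniform in $Z$. So (18) also holds along such a line, provided the threshold field $\gamma=(\epsilon/(N+\frac12))^3$ is not exceptional. This excludes only countably many $\epsilon$.

Let $\vartheta_N(\epsilon)$ be $\mathrm{Re}\,\mu_N$ at the threshold field, for even parity. The conjecture based on Eq. (56) of [3] asserts that

$$\vartheta_N\equiv\tfrac18-\big(N+\tfrac12\big)S_0^1(\epsilon)/\epsilon\pmod 1$$

for all $N$, with a classical constant $S_0^1$. Whatever this constant is, the $\vartheta_N$ would form an arithmetic progression with $5\vartheta_1-3\vartheta_2\equiv\frac14$.

*This holds for at most countably many $\epsilon$.* The functions $e^{4\pi i\vartheta_N}=-\bar S_N/S_N$ are real-analytic in $\epsilon$. If the relations held for uncountably many $\epsilon$, they would hold modulo $\frac12$ for all $\epsilon$. The numbers

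$$\vartheta_N-\frac14-\frac{2c_*}\pi\,(2\epsilon)^{1/4}\,\frac{N+\frac12}\epsilon$$

would then form a progression modulo $\frac12$. By (24), they are $o(1)$ for $\epsilon\le N+\frac12\le2\epsilon$ as $\epsilon\to\infty$. The increment is therefore $o(1/\epsilon)$, and the numbers are $o(1)$ modulo $\frac12$ also at $N=1,2$. This gives $5\vartheta_1-3\vartheta_2\equiv o(1)$ modulo $\frac12$, a contradiction.

The linear dependence on $s$ proposed in [3] does reappear in (24), since $((2N+1)/\gamma)^{1/4}=s(2\epsilon)^{1/4}$. The phase, however, is $1/4$. This concerns exactness and the limit $\epsilon\to\infty$ at fixed $s$. It does not dispute the numerical accuracy of the QEBK rule at $\epsilon=0.5$.

# 4 Conclusions

For every field strength, the resonances of the DKP in the regions $D_N$ carry two quantum numbers $(N,M)$ once the energy is high enough. No resonance is missing from this classification and none is additional. Positions and widths follow from a one-dimensional problem whose coefficients are given by a convergent iteration. Equations (22)–(25) give their asymptotic form without adjustable parameters or periodic orbit data. At lower energies, the threshold law is governed by one analytic function $S_N(\gamma)$ for each channel and parity.

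We have not computed the constant $C_0$. Results 1 and 2 also do not cover the limit $s\to\infty$ at fixed $\epsilon$. There, Result 3 establishes the series but does not give the value of $S_N$. Expressing that value through classical orbits, with a controlled error, remains open.

# A The coupling matrix

The integral $g_n(\tau)=\langle e^{-\tau\rho^2/2}\rangle_{nn}$ is expressed by a Legendre polynomial in [17, 7.414.2]. Laplace's integral for that polynomial gives

$$g_n(\tau)=\frac1{\pi(1+\tau)}\int_0^\pi\Big[1-\frac{4\tau\sin^2(\varphi/2)}{(1+\tau)^2}\Big]^nd\varphi\ \lesssim\ \min\Big(\frac1\tau,\frac1{v_n\sqrt\tau}\Big). \tag{27}$$

Taking $\tau=a^{-2}$ shows that the probability of $\rho<a$ in the state $\phi_n$ is $O(\min(a^2,a/v_n))$. Therefore

$$\langle\rho^{-1}\rangle_{nn}\lesssim\frac{\ln(n+2)}{v_n},\qquad\langle F\rangle_{nn}\lesssim\frac1{v_n}\int_0^\infty F\,d\rho \tag{28}$$

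for every positive decreasing $F$.

In $\Sigma$ we have $|\rho^2+z^2|\ge(\rho^2+|z|^2)/\sqrt2$. The Cauchy–Schwarz inequality, (28) and $V_{nn}(t)\le1/t$ then give (4).

For $t\le v$, (5) follows by splitting the sum at $n=N/2$ and $n=2N$. For $t>v$, use $f_n^2\le1/t$ up to $n=(N+2+t)^4$ and $f_n^2\le\ln(n+2)/v_n$ beyond. The lower bound on $V_{NN}$ is Jensen's inequality with $\langle\rho^2\rangle_{NN}=2v^2$.

Next,

$$V_{NN}(t)=\frac1{\sqrt{2\pi}}\int_0^\infty\tau^{-1/2}e^{-\tau t^2/2}g_N(\tau)\,d\tau .$$

The same formula holds for $\bar V$, with $\bar g=\pi^{-1}\int_0^\pi e^{-2v^2\tau\sin^2(\varphi/2)}d\varphi$. For $\tau\le\frac18$ the integrands of $g_N$ and $\bar g$ differ by $O(\tau e^{-cN\tau\sin^2(\varphi/2)})$. For larger $\tau$ both functions are $O(1/v\sqrt\tau)$. Thus $|g_N-\bar g|\lesssim\tau(1+N\tau)^{-1/2}$, and integration gives (6).

The functions $K_0(q\rho)$ and $\rho K_1(q\rho)$ are decreasing, with integrals $\pi/2q$ and $\pi/2q^2$. By (28), the terms of $G_N^\pm$ are $O(j^{-3/2}v/v_{N-j})$. Those with $j>N/2$ sum to $O(N^{-1/2})$, and the others have a summable bound.

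For fixed $j$ we use Fejér's formula [18, Theorem 8.22.1],

$$\phi_n(\rho)=\Big(\frac2{\pi v_n\rho}\Big)^{1/2}\Big[\cos\big(v_n\rho-\tfrac\pi4\big)+O(1/v_n)\Big],$$

which holds uniformly on compact subsets of $(0,\infty)$. Small and large $\rho$ are controlled by (28). Since $v_N-v_{N-j}\to0$, we get

$$v\langle K_0(q\rho)\rangle_{N-j,N}\to\frac1{2q},\qquad v\langle\rho K_1(q\rho)\rangle_{N-j,N}\to\frac1{2q^2}.$$

Dominated convergence gives $G_N^+\to\sum q_j^{-3}$ and $G_N^-\to\sum q_j^{-5}$, which is (16).

Finally, $K_0(q\rho)=\frac12\int_0^\infty e^{-\tau\rho^2/2-q^2/2\tau}d\tau/\tau$ and $\rho K_1=-\partial_qK_0$ are positive superpositions of Gaussians. Also $\langle e^{-\tau\rho^2/2}\rangle_{0N}=\tau^N(1+\tau)^{-N-1}>0$. The term $j=N$ therefore makes $G_N^\pm$ positive for every $N\ge1$. With (16), this gives $G_N^\pm\asymp1$.

# B The turning point in the Coulomb tail

We use the Liouville–Green and Airy approximations with Olver's error bounds [19, chapters 6 and 11]. For $u''=(f+g)u$, they bound the errors in $u$ and $u'$, relative to the envelope of the approximation, by the variation of an error control function. Away from turning points, this variation is at most

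$$\int\Big(\big|f^{-1/4}(f^{-1/4})''\big|+\big|gf^{-1/2}\big|\Big)|dz|,$$

plus, in the Airy case, the inverse of the action measured from the turning point. Suppose that near a simple turning point $f$ is a large parameter squared times a uniformly smooth profile. That region then contributes the inverse of the parameter, plus $\int|gf^{-1/2}|$.

Here $N$ and $Z$ are fixed. We remove $\beta$ from (9) by the factor $\exp(-\frac12\int_z^\infty\beta)$. By (11) and Cauchy's estimate, for large $z$ with $|\arg z|\le\pi/5$,

$$u''=\big(Z^2/\nu^2-2Z/z+g\big)u,\qquad g=O(|z|^{-7/4}).$$

At $\mathcal E=0$, the Liouville–Green approximation gives $h^\pm$ with relative error $O(|z|^{-1/4})$.

For $\mathcal E\in W$ we have $|\arg\nu|<\pi/12$. On the ray $z=2\nu^2\xi/Z$ with $\xi>0$, the equation becomes

$$u_{\xi\xi}=\big[4\nu^2(1-1/\xi)+(2\nu^2/Z)^2g\big]u.$$

The envelope of the recessive Airy solution is monotonic along this ray, so the error bound applies from $\xi=\infty$ inwards. The variation is $O(|z|^{-1/4})$ at a point $z$ of fixed large modulus. As $\nu\to\infty$ we obtain there

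$$u_{\mathcal E}\propto z^{1/4}\Big[\cos\big(\sqrt{8Zz}-\pi\nu+\tfrac\pi4\big)+\big(O(|z|^{-1/4})+o(1)\big)\,e^{\pi|\mathrm{Im}\,\nu|-|\mathrm{Im}\sqrt{8Zz}|}\Big],$$

and the corresponding formula for the derivative. We have used that $\sqrt{8Zz}=4\nu\sqrt\xi$ has the same argument as $\nu$.

We expand these data in $h^\pm$. The coefficients are $\frac12e^{\mp i\pi(\nu-1/4)}$, with errors $(O(|z|^{-1/4})+o(1))e^{\pi|\mathrm{Im}\,\nu|}$. The transfer matrix from $z$ to $z_0$ is continuous in $\mathcal E$. Letting first $\nu$ and then $|z|$ tend to infinity gives (17).

# C The uniform approximation in a high Landau channel

Here $Z$ is fixed, and $p$, $z_t$, $\Phi$, $T$ are taken at $\mathrm{Re}\,\mathcal E$. The explicit form of $U$ gives

$$-\bar V'\asymp\frac1{z(v+z)},\qquad|\bar V^{(j)}|\lesssim z^{1-j}|\bar V'|\quad(j\le4).$$

It follows that $\Phi^2\asymp Zz_t^2/(v+z_t)$ and $T\asymp z_t^2/\Phi$. Outside $[z_t/2,2z_t]$ we have $|p|^2\gtrsim Z/(v+z)$.

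Put $\ell=\ln(\sqrt\eta\min(z_t,v))$, which tends to infinity with $N$ and $\Phi$. Put also $z_1=(\eta\ell)^{-1/2}$, so that $p(z_1)\simeq p_0$. We use plane waves with momentum $p(z_1)$ on $[0,z_1]$, the Airy approximation on $[z_1,2z_t]$, and the Liouville–Green approximation beyond. There are four contributions to the error.

**The logarithmic region.** On $[0,z_1]$ we have

$$\frac1{p_0}\int_0^{z_1}|p^2-p(z_1)^2|\,dz\lesssim\frac{\eta z_1}{p_0}\lesssim\frac1\ell.$$

The mismatch $|p'|/p^2$ at $z_1$ and the difference between $z_1p(z_1)$ and $\int_0^{z_1}p\,dz$ are of the same order.

**The variation of $\bar V$.** Outside $[z_t/2,2z_t]$, the error integrand is $O\big(Z/(z^2(v+z)|p|^3)\big)$. Between $z_1$ and $e^{\ell/2}\eta^{-1/2}$ we have $p^2\gtrsim\eta\ell$, which gives $O(1/\ell)$. Beyond that point, the bound $|p|^2\gtrsim Z/(v+z)$ gives $O(e^{-\ell/2})$. On $[z_t/2,2z_t]$, rescaling by $z_t$ gives a uniformly smooth turning point with a large parameter of order $\Phi$. This contributes $O(1/\Phi)$.

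**The corrections to the potential.** By (4), (6) and (11), the terms $Z(V_{NN}-\bar V)$, $\alpha_1$ and $\beta$ contribute $O(\Lambda^3v^{-1/2})$. For $z\ge z_1$ we remove $\beta$ as in Appendix B. The factor $1/|p|$ is integrable at the turning point.

**The imaginary part of the energy.** On $[0,2z_t]$ it contributes $O(|\mathrm{Im}\,\mathcal E|\,T)=O(\varrho)$. Beyond $2z_t$ we include it in the momentum. There $|\mathrm{Im}\,\mathcal E|\lesssim\varrho|p|^2/\Phi$, so $u'/u\simeq-|p|$ at $2z_t$. The admixture of the second Airy solution and the norm of the tail are therefore exponentially small in $\Phi$.

In the allowed region away from the turning point, the solution is thus $p^{-1/2}\cos(\int_z^{z_t}p\,dz'-\pi/4)$, with $p(z_1)$ in the amplitude for $z<z_1$. The error relative to the envelope is $O(\varrho)+o(1)$, also for the derivative. This gives the first two relations in (26).

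For the norm, the regions $z<\xi z_t$ and $|z-z_t|<\xi z_t$ contribute a fraction of $T$ that vanishes with $\xi$. Elsewhere in the allowed region, the squared cosine averages to $\frac12$. Hence $\|u\|^2=\frac12T(1+O(\varrho)+o(1))$.

## References

[1] H. Friedrich and D. Wintgen, Phys. Rep. **183**, 37 (1989).

[2] K. T. Hansen, *Bifurcations and complete chaos for the diamagnetic Kepler problem*, arXiv:chao-dyn/9502006.

[3] G. Tanner, K. T. Hansen and J. Main, *The semiclassical resonance spectrum of Hydrogen in a constant magnetic field*, arXiv:chao-dyn/9601009.

[4] G. Tanner and D. Wintgen, Phys. Rev. Lett. **75**, 2928 (1995).

[5] J. Main, *Use of harmonic inversion techniques in semiclassical quantization and analysis of quantum spectra*, arXiv:chao-dyn/9902008.

[6] B. E. Granger and C. H. Greene, Phys. Rev. A **62**, 012511 (2000).

[7] L. I. Schiff and H. Snyder, Phys. Rev. **55**, 59 (1939).

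[8] M. J. Seaton, Rep. Prog. Phys. **46**, 167 (1983).

[9] H. Friedrich and M. Chu, Phys. Rev. A **28**, 1423 (1983).

[10] P. F. O'Mahony and F. Mota-Furtado, Phys. Rev. Lett. **67**, 2283 (1991).

[11] A. Y. Potekhin, G. G. Pavlov and J. Ventura, *Ionization of the hydrogen atom in strong magnetic fields: beyond the adiabatic approximation*, arXiv:atom-ph/9605001.

[12] J. E. Avron, I. W. Herbst and B. Simon, Commun. Math. Phys. **79**, 529 (1981).

[13] R. Froese and R. Waxler, Rev. Math. Phys. **7**, 311 (1995).

[14] M. A. Astaburuaga, P. Briet, V. Bruneau, C. Fernández and G. Raikov, *Dynamical resonances and SSF singularities for a magnetic Schrödinger operator*, arXiv:0710.0502.

[15] J.-F. Bony, V. Bruneau and G. Raikov, *Resonances and spectral shift function near the Landau levels*, arXiv:math/0603731.

[16] K. W. Chang, SIAM J. Math. Anal. **3**, 520 (1972).

[17] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products* (Academic Press).

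[18] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[19] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
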